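\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\DL}{\mathrm{DL}}

\title{On geodesic cycles in the percolated lamplighter graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a vertex lie on infinitely many geodesic cycles of an FK-Ising cluster? Tim\'ar showed that this happens on the lamplighter group, answering a question of Angel, Ray and Spinka. We give a simpler proof for the same range of parameters. The cycles come from one induction on a fixed binary tree, and an explicit retraction shows that they are geodesic. The only property of the model that we use is a lower bound on the conditional probability that an edge is open. The same bound gives a short proof of Tim\'ar's theorem on locally finite generating sets for the cycle space after percolation on a finitely presented group.
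\end{abstract}

\section{Introduction}

A cycle $C$ in a graph $G$ is {\it geodesic} if the distance along $C$ between any two of its vertices equals their distance in $G$. Every cycle is a modulo 2 sum of geodesic ones, so these form a canonical generating set for the cycle space. A set of cycles is {\it locally finite} if no edge lies on infinitely many of its members.

Is the canonical generating set of a percolation configuration locally finite? Angel, Ray and Spinka proved that the free Loop $O(1)$ model on a Cayley graph is a factor of iid whenever this holds for the associated FK-Ising configuration, and they asked whether it can fail (Theorem 1.2 and Question 6.2 in \cite{ARS}). Tim\'ar found that it can.

\begin{theorem}[Theorem 1 in \cite{T}]\label{main}
Let $G$ be the Diestel-Leader graph $\DL(2,2)$, a Cayley graph of the lamplighter group, and let $o$ be a vertex. Let $\omega$ be either Bernoulli($p$) bond percolation with $p>\frac1{\sqrt2}$, or the free FK-Ising configuration with $p>\frac{2}{\sqrt2+1}$. With positive probability, $\omega$ contains infinitely many cycles through $o$ that are geodesic in $G$, and therefore also in $\omega$.
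\end{theorem}

The purpose of this note is to give a simpler proof. The two constants are those of \cite{T}.

The proof in \cite{T}, which is the only earlier one that we know, first reduces to Bernoulli percolation by stochastic domination. It then builds a cycle with four corners, one of them $o$, in two rounds. A branching process started at $o$ supplies two corners. Two more processes are started from these random vertices, and their intersection supplies the corner opposite to $o$. The FKG inequality is invoked to handle the conditioning between the rounds. Finally, the cycle is shown to be geodesic by bounding the distances of antipodal pairs and reducing all other pairs to these.

Our observation is that {\it the corner opposite to $o$ can be fixed in advance}, with no loss in the constants. We take it to be $o$ with one distant lamp switched. All four sides are then found at once, in a deterministic pair of binary trees glued along their leaves. There is no second round, and we need neither the FKG inequality nor stochastic domination. A formula involving two lamps replaces the distance estimates.

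\begin{remark}\label{general}
The proof applies to every random subgraph of $\DL(2,2)$ that satisfies inequality \eqref{tol} below with some $q>1/\sqrt2$. It shows that the probability in Theorem \ref{main} is at least $(2-q^{-2})^2$.
\end{remark}

Several ingredients are borrowed. Our cycles belong to the family used in \cite{T}, where the threshold also comes from superposing two trees to get a percolation of parameter $p^2$. For two trees glued along their leaves, this superposition and the threshold $1/\sqrt2$ appear in Section 2.1 of Angel, Benjamini, Ofek and Wieder \cite{ABOW}. Keeping track of only two distant lamps is a known way to show that lamplighter graphs are not coarsely simply connected; see Section 6 of Genevois and Tessera \cite{GT}, and also \cite{Ge}.

For finitely presented groups, \cite{T} has a result in the positive direction. It too follows quickly from \eqref{tol}.

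\begin{theorem}[Theorem 3 in \cite{T}]\label{gen}
For every Cayley graph $G$ of a finitely presented group there is a $\bar p<1$ with the following property. If $\omega$ is Bernoulli bond percolation or the free FK-Ising configuration on $G$ with parameter $p>\bar p$, then the cycle space of $\omega$ has a locally finite generating set of cycles that is a factor of iid, and in particular invariant.
\end{theorem}

This is the result from which \cite{T} deduces, by way of \cite{ARS}, that the free Loop $O(1)$ model on such a graph is a factor of iid when its parameter is close to 1.

Section \ref{prelim} contains the definitions and inequality \eqref{tol}. Theorem \ref{main} is proved in Section \ref{cycles}, and Theorem \ref{gen}, independently, in Section \ref{generating}.

\section{Definitions and a one-edge bound}\label{prelim}

Graphs are locally finite, and cycles are finite and simple. Given a random spanning subgraph $\omega$, we call its edges {\it open} and the remaining edges {\it closed}.

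On a finite graph $(V,E)$, the {\it FK-Ising measure} of parameter $p$ gives $\omega\subset E$ a probability proportional to
$$p^{|\omega|}(1-p)^{|E\setminus\omega|}\,2^{c(\omega)},$$
where $c(\omega)$ counts the components of $(V,\omega)$. On an infinite graph, the {\it free} FK-Ising measure is the weak limit of these measures along an exhaustion by finite subgraphs. The following bound is standard.

\begin{lemma}\label{oneedge}
Set $q=p$ for Bernoulli($p$) percolation, and $q=\frac p{2-p}$ for the free FK-Ising measure. If $e$ is an edge and the event $A$ is determined by finitely many edges other than $e$, then
\begin{equation}\label{tol}
\Prob(\{e\text{ is open}\}\cap A)\geq q\,\Prob(A).
\end{equation}
\end{lemma}

\begin{proof}
Only the FK-Ising case with $0<p<1$ needs an argument. In a finite graph, opening $e$ multiplies the weight by $\frac p{1-p}$ if its endpoints were already connected, and by half of that otherwise. So, given all other edges, $e$ is open with probability $p$ or $\frac p{2-p}$. This implies \eqref{tol}, which passes to the weak limit because it involves finitely many edges.
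\end{proof}

For both models, the hypothesis of Theorem \ref{main} says exactly that $q>1/\sqrt2$.

\section{Long geodesic cycles through the origin}\label{cycles}

We use the usual lamplighter coordinates for $G=\DL(2,2)$. A vertex is a pair $(k,\eta)$, where $k\in\Z$ is the {\it position} and $\eta\in\{+1,-1\}^\Z$ lists the states of the {\it lamps}, all but finitely many of which are $+1$. The edges are given by
$$(k-1,\eta)\sim(k,\eta')\quad\text{if }\eta_i=\eta'_i\text{ for all }i\neq k.$$
In words, a step between $k-1$ and $k$ may rewrite lamp $k$. Cutting $\eta$ into $(\eta_i)_{i\leq k}$ and $(\eta_i)_{i>k}$ recovers the two tree coordinates of the horocyclic product; see Section 2 of \cite{W}. Since $G$ is transitive, we may take $o$ to have position 0 and all lamps $+1$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $r=2-q^{-2}$, so that $0<r\leq q^2$, and fix $n\geq2$. We show that with probability at least $r^2$ there is an open geodesic cycle of length $4n$ through $o$.

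\medskip\noindent{\it Two copies of a tree.}
Let $B$ be the binary tree of words of length at most $n$ in the letters $\pm1$, rooted at the empty word $\emptyset$. For a sign $s$ and a word $w$ of length $k$, define the vertex $v_s(w)$ of $G$ as follows: take $o$ with lamp $n$ set to $s$, and walk $k$ steps to the right, writing $w$ on lamps $1,\ldots,k$. The $n$th step overwrites lamp $n$, so
\begin{equation}\label{glue}
v_+(w)=v_-(w)\quad\text{for every leaf $w$ of $B$.}
\end{equation}
Each edge $e$ of $B$ has two {\it copies} $v_+(e)$ and $v_-(e)$ among the edges of $G$. All copies of all edges are distinct, since $s$ can be read from lamp $n$ at the left endpoint of $v_s(e)$, and $e$ from the word written at its right endpoint. Call $e$ {\it good} if both of its copies are open.

\medskip\noindent{\it Two good branches.}
Let $A_e$ be the event that $e$ is the first edge of a path of good edges descending to a leaf. It is determined by the set $S_e$ of copies of $e$ and of the edges below $e$. We claim that
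\begin{equation}\label{branch}
\Prob(A_e\cap A)\geq r\,\Prob(A)\quad\text{whenever $A$ is determined by finitely many edges outside $S_e$.}
\end{equation}
If $e$ ends in a leaf, apply \eqref{tol} twice and use $q^2\geq r$. Otherwise $A_e=\{e\text{ is good}\}\cap(A_f\cup A_g)$, where $f,g$ are the two edges just below $e$. As $S_f$ and $S_g$ are disjoint, induction gives $\Prob(A_f^c\cap A_g^c\cap A)\leq(1-r)^2\,\Prob(A)$. Two applications of \eqref{tol} then give
$$\Prob(A_e\cap A)\geq q^2\bigl(1-(1-r)^2\bigr)\Prob(A)=q^2(2-r)\,r\,\Prob(A)=r\,\Prob(A).$$

Apply \eqref{branch} to the two edges at the root. With probability at least $r^2$, there are good paths from the root to leaves $w^+$ and $w^-$ whose first letters are $+1$ and $-1$, respectively. For signs $s,t$, let $P_{s,t}$ be the image under $v_s$ of the path to $w^t$. By \eqref{glue}, these four open paths join into a closed walk $C$ of length $4n$ through $o$, as in Figure \ref{fig}.

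\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.6]
\draw[thick] (0,1)--(1,0)--(0,-1)--(-1,0)--cycle;
\fill (0,1) circle (1.2pt) node[above] {$o=v_+(\emptyset)$};
\fill (0,-1) circle (1.2pt) node[below] {$v_-(\emptyset)$};
\fill (1,0) circle (1.2pt) node[right] {$v_+(w^+)=v_-(w^+)$};
\fill (-1,0) circle (1.2pt) node[left] {$v_+(w^-)=v_-(w^-)$};
\node[above right] at (0.5,0.5) {$P_{+,+}$};
\node[below right] at (0.5,-0.5) {$P_{-,+}$};
\node[below left] at (-0.5,-0.5) {$P_{-,-}$};
\node[above left] at (-0.5,0.5) {$P_{+,-}$};
\end{tikzpicture}
\caption{The walk $C$, drawn by means of the map $\pi$. The top and bottom corners do not depend on $\omega$.}
\label{fig}
\end{figure}

\medskip\noindent{\it A retraction.}
Let $D$ be the cycle formed by the $4n$ integer points of the square $|x|+|y|=n$, in their cyclic order. Write $\bar k$ for the point of $[0,n]$ nearest to $k$, and define $\pi:V(G)\to V(D)$ by
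$$\pi(k,\eta)=\bigl(\eta_1\,\bar k,\ \eta_n\,(n-\bar k)\bigr).$$
Note that $\pi$ ignores lamp 1 at position 0 and lamp $n$ at position $n$. Hence, for $1\leq k\leq n$, neighbors $(k-1,\eta)$ and $(k,\eta')$ are mapped to the consecutive points $(\eta'_1\,j,\ \eta_n\,(n-j))$, $j=k-1,k$, of $D$. For every other $k$ they have the same image. So $\pi$ does not increase distances.

The vertex of $P_{s,t}$ at position $k$ is mapped to $(tk,\,s(n-k))$. Thus $\pi$ takes the walk $C$ exactly once around $D$. It follows that $C$ is a cycle, that $\pi$ maps it isomorphically onto $D$, and that for $a,b\in V(C)$,
$$\dist_C(a,b)=\dist_D(\pi(a),\pi(b))\leq\dist_G(a,b)\leq\dist_\omega(a,b)\leq\dist_C(a,b).$$
So $C$ is geodesic, both in $G$ and in $\omega$.

\medskip
Let $E_n$ be the event that such a cycle of length $4n$ passes through $o$. The probability that infinitely many of the $E_n$ occur is $\lim_{m\to\infty}\Prob(\bigcup_{n\geq m}E_n)\geq r^2>0$.
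\end{proof}

\section{Generating sets after percolation}\label{generating}

Edge sets are added modulo 2. The (free) {\it cycle space} of a graph is the pointwise closure of the set of finite sums of cycles. To show that a family generates it, it suffices to write every cycle as a finite sum of members of the family. A {\it factor of iid} is a measurable, automorphism-equivariant function of iid labels on the vertices. Bernoulli percolation is one. We quote the fact that the free FK-Ising configuration on a Cayley graph is also a factor of iid, for every $p$ (\cite{HJL,HS}; see also \cite{ARS}).

As in \cite{T}, the proof rests on the fact that the closed edges form finite clumps when $p$ is near 1. The generating set is defined there by a recursion on the least number of short cycles needed to express a cycle. We instead take all open cycles near each clump. The step of sorting a sum of short cycles by the edges that they meet is in the spirit of Tim\'ar's earlier work on cutsets \cite{T07}.

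\begin{proof}[Proof of Theorem \ref{gen}]
Since the group is finitely presented, there is an $\ell$ such that every cycle of $G$ is a finite sum of cycles of length at most $\ell$. Call these cycles {\it short}. Say that two edges are {\it linked} if they lie on a common short cycle, and let $\Delta<\infty$ bound the number of edges linked to any one edge. A {\it clump} is a connected component of the set of closed edges under linking.

At most $\Delta^m$ sequences of $m+1$ distinct edges, each linked to the next, start at a given edge. By \eqref{tol}, such a sequence is entirely closed with probability at most $(1-q)^{m+1}$. Choose $\bar p<1$ so that $\Delta(1-q)<1$ in both models when $p>\bar p$. Then almost surely every clump is finite.

For a clump $K$, let $H_K$ be the union of the short cycles that have an edge in $K$. It is a finite graph. Let $\calC$ consist of the open cycles that are short or are contained in some $H_K$. This is a measurable equivariant function of $\omega$, hence a factor of iid. An edge lies on finitely many short cycles, and each short cycle has edges in at most one clump. So an edge lies in finitely many of the $H_K$, and $\calC$ is locally finite.

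Now write an open cycle $C$ as a finite sum of short cycles, and let $Z_K$ be the sum of those terms that have an edge in $K$. Then $C$ is the sum of the open terms, which belong to $\calC$, and of finitely many $Z_K$. A closed edge outside $K$ occurs in no term of $Z_K$. An edge of $K$ occurs only in terms of $Z_K$, and it does so an even number of times because it is not in $C$. Therefore $Z_K$ is an open subgraph of $H_K$ with all degrees even, and so it is an edge-disjoint union of members of $\calC$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABOW}
O. Angel, I. Benjamini, E. Ofek and U. Wieder (2004) Routing complexity of faulty networks, arXiv:math/0407185.

\bibitem{ARS}
O. Angel, G. Ray and Y. Spinka (2024) Uniform even subgraphs and graphical representations of Ising as factors of i.i.d., {\it Electron. J. Probab.} {\bf 29}, no. 39, 1--31. Numbering as in arXiv:2112.03228.

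\bibitem{Ge}
A. Genevois (2025) An illustrated introduction to the coarse topology of lamplighters, arXiv:2509.18941.

\bibitem{GT}
A. Genevois and R. Tessera (2021) Asymptotic geometry of lamplighters over one-ended groups, arXiv:2105.04878.

\bibitem{HJL}
O. H\"aggstr\"om, J. Jonasson and R. Lyons (2002) Coupling and Bernoullicity in random-cluster and Potts models, {\it Bernoulli} {\bf 8}, 275--294.

\bibitem{HS}
M. Harel and Y. Spinka (2022) Finitary codings for the random-cluster model and other infinite-range monotone models, {\it Electron. J. Probab.} {\bf 27}, 1--32.

\bibitem{T07}
\'A. Tim\'ar (2007) Cutsets in infinite graphs, {\it Combin. Probab. Comput.} {\bf 16}, 159--166.

\bibitem{T}
\'A. Tim\'ar (2023) On invariant generating sets for the cycle space, arXiv:2306.15119.

\bibitem{W}
W. Woess (2005) Lamplighters, Diestel-Leader graphs, random walks, and harmonic functions, {\it Combin. Probab. Comput.} {\bf 14}, 415--433.

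\end{thebibliography}
\end{document}
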